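\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{anysize}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Sharp KKM and Lebesgue type theorems using face rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Karasev's strengthening of the Knaster--Kuratowski--Mazurkiewicz theorem to a sharp inequality for arbitrary finite families of convex sets, and we improve his covering theorem for simple polytopes to sharp bounds for every multiplicity. As a consequence, the overlap fractional Helly conjecture of Holmsen and Hubard holds with the optimal constant.
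\end{abstract}

\maketitle

\section{Introduction}

A closed covering of an $n$-dimensional convex body with multiplicity at most $n$ always has a large member. For the cube, Lebesgue's theorem gives a member meeting two opposite facets. For the simplex, the Knaster--Kuratowski--Mazurkiewicz (KKM) theorem~\cite{kkm} gives a member meeting all facets.

Karasev~\cite{kar} used toric varieties to strengthen these facts in two ways. His first result~\cite[Theorem~2.1]{kar}, suggested by P\'alv\"olgyi, concerns closed subsets of a simplex, each missing a facet: if their multiplicity is at most $k$, then one component of the uncovered part meets all $k$-faces. The second~\cite[Theorem~5.2]{kar} says that a covering of any simple $n$-polytope with multiplicity at most $n$ has a member meeting $n+1$ facets.

Barali\'c and \v{Z}ivaljevi\'c~\cite{bz} obtained versions for polytopes with suitably colored facets from quasitoric manifolds. For the cube and multiplicity $k$, Matdinov~\cite[Corollary~3.1]{matd} found a member meeting $n-k+1$ pairs of opposite facets. Recently Holmsen and Hubard~\cite{hh} considered arbitrary convex sets in place of facets. They proved a colorful Helly theorem for fibers of continuous maps to $d$-dimensional complexes, and conjectured the corresponding fractional Helly theorem.

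In this paper we replace the toric variety by a differential algebra that exists for any finite family of convex sets and has a quotient of the face ring as its degree zero cohomology. We may then divide by any number of linear forms, whereas a toric variety prescribes $n$ of them, and dimension counts give sharp bounds. Theorem~\ref{main} extends Karasev's first result to all such families. Theorem~\ref{unified} contains both of his results. Theorem~\ref{faces} gives the exact upper bounds that a covering imposes on the $g$-vector of a simple polytope; it also shows that for $k\le n/2$ the number $n+1$ can be improved precisely when $g_k\neq 0$. Theorem~\ref{flag}, proved by a separate homological argument, gives the optimal bound in terms of the Helly number of the facets; for the cube this is $2n-k+1$. The conjecture of Holmsen and Hubard is proved in Section~\ref{further}.

All families of sets are finite. A family has \emph{multiplicity at most $k$} if no point lies in more than $k$ of its members. We write $[m]=\{1,\ldots,m\}$.

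\section{A quantitative KKM type theorem}

Let $B\subset\mathbb R^n$ be a nonempty compact convex set and let $F_1,\ldots,F_m$ be compact convex subsets of $B$, possibly empty or repeated. For $\sigma\subseteq[m]$ put $F_\sigma=\bigcap_{v\in\sigma}F_v$, with $F_\emptyset=B$. For $Z\subseteq B$ put
$$
e_j(Z)=\#\{\sigma\subseteq[m] : |\sigma|=j,\ F_\sigma\cap Z=\emptyset\}.
$$
In particular, $e_j(B)$ counts the $j$-tuples with no common point. We regard the empty set as its own unique connected component.

\begin{theorem}
\label{main}
Let $k,s\ge 1$, $j\ge 0$, and $s+j+k-1\le m$. Let $\{X_i\}$ be a family of closed subsets of $B$ with multiplicity at most $k$, each disjoint from at least $s$ of the sets $F_v$. Then some connected component $Z$ of $B\setminus\bigcup_i X_i$ satisfies
\begin{equation}
\label{main-ineq}
\binom{s+k-1}{k}\, e_j(Z)\le \binom{j+k}{k}\, e_{j+k}(B).
\end{equation}
For all such $k,s,j,m$ there is an example in which the right hand side is positive and every component gives equality.
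\end{theorem}

\begin{remark}
Take the facets of $B=\Delta^n$, $s=1$, and $j=n-k$. Then $e_n(B)=0$, so $Z$ meets every $k$-face. This is~\cite[Theorem~2.1]{kar}.
\end{remark}

\begin{remark}
\label{cover-case}
If the $X_i$ cover $B$, then $Z=\emptyset$ and $e_0(Z)=1$. So the case $j=0$ says that at least $\binom{s+k-1}{k}$ of the $k$-tuples of the sets $F_v$ have no common point.
\end{remark}

We give the example now and prove the inequality in the next section.

\begin{proof}[Proof of sharpness]
Put $q=j+k$ and $a=s+q-1$. Take $a$ hyperplanes in general position in $\mathbb R^{q-1}$, and a cube $B$ containing all vertices of their arrangement. Let $F_1,\ldots,F_a$ be their intersections with $B$, and let $F_v=B$ for $v>a$. (For $q=1$ the cube is a point and $F_1,\ldots,F_a$ are empty.) Then $e_q(B)=\binom aq$.

The union of the $F_\sigma$ with $\sigma\subseteq[a]$ and $|\sigma|=j$ is a polyhedron of dimension $k-1$. Cover it by small closed sets $X_i\subseteq B$ with multiplicity at most $k$. Each $X_i$ meets at most $q-1$ of the hyperplanes, and so misses at least $s$. Every component of the complement has $e_j(Z)\ge\binom aj$. Since $\binom{s+k-1}{k}\binom aj=\binom qk\binom aq$, the reverse of~\eqref{main-ineq} holds for every component.

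To get exact equality for every component, pass to $B\times[0,1]$, keep the sets $X_i\times\{0\}$ and $F_v\times\{0\}$ when $j\le1$, and in general proceed as follows. Choose a new coordinate vector $p_\tau$ for every $\tau\subseteq[a]$ with $|\tau|<j$. Replace $B$ by its convex hull with all $p_\tau$, replace $F_v$ ($v\le a$) by its convex hull with the $p_\tau$ such that $v\in\tau$, and again put $F_v=B$ for $v>a$. The sets $F_\sigma$ with $\sigma\subseteq[a]$ and $|\sigma|\ge j$ do not change. The old cube is a face of the new $B$, proper if $j\ge1$, so the complement $Z$ of $\bigcup_iX_i$ is connected or empty. It contains every $p_\tau$, hence $e_j(Z)=\binom aj$.
\end{proof}

\section{The face ring approach}

Let $R=\mathbb R[x_1,\ldots,x_m]$ and $x_\sigma=\prod_{v\in\sigma}x_v$. For $Y\subseteq B$ let $I_Y$ be the ideal generated by the $x_\sigma$ with $F_\sigma\cap Y=\emptyset$. Thus $R/I_B$ is the face ring of the nerve of $\{F_v\}$, and $I_\emptyset=R$. Fix an arbitrary space $\Theta$ of linear forms and put
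$$
A=R/(I_B+(\Theta)).
$$
For the facets of a rational simple polytope and a suitable $n$-dimensional $\Theta$, this is the cohomology ring of the toric variety.

\begin{definition}
A subset $Y\subseteq B$ is \emph{inessential} for $f\in R$ if $f\in I_Y+(\Theta)$.
\end{definition}

The following lemma takes the place of~\cite[Lemma~3.2]{kar}.

\begin{lemma}
\label{vanishing}
Let $\{X_i\}$ be closed subsets of $B$ with multiplicity at most $k$, each inessential for each of the linear forms $\omega_1,\ldots,\omega_k$. If every component of $B\setminus\bigcup_iX_i$ is inessential for $f\in R$, then $f\omega_1\cdots\omega_k=0$ in $A$. In particular, if the $X_i$ cover $B$, then $\omega_1\cdots\omega_k=0$ in $A$.
\end{lemma}

The proof combines the Lusternik--Schnirelmann argument, written with differential forms as in~\cite[Remark~3.4]{kar}, with the Koszul complex of the face ring, familiar from the theory of moment-angle complexes~\cite{bp}.

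\begin{proof}
For compact convex $F\subset\mathbb R^n$ let $\Omega(F)$ be the algebra of germs along $F$ of smooth differential forms on $\mathbb R^n$; in particular $\Omega(\emptyset)=0$. Put
$$
\mathcal C=\bigoplus_{a\in\mathbb Z_{\ge0}^m}x^a\,\Omega(F_{\supp a}).
$$
To multiply, we multiply the monomials, restrict the germs, and take their wedge product. The de Rham differential makes $\mathcal C$ a differential graded $R$-algebra, with $R$ in cohomological degree $0$. By the Poincar\'e lemma, the inclusion of constants $R/I_B\to\mathcal C$ is a quasi-isomorphism.

Let $\Lambda$ be the exterior algebra of $\Theta$, with generators $\xi(\theta)$ of degree $-1$. Give $\mathcal D=\mathcal C\otimes\Lambda$ the differential $\delta$ that extends the de Rham differential by $\delta\xi(\theta)=\theta$. This is the tensor product over $R$ of $\mathcal C$ with the Koszul complex of $\Theta$, which is a bounded complex of free modules. Hence $(R/I_B)\otimes\Lambda\to\mathcal D$ is a quasi-isomorphism, and $H^0(\mathcal D)=A$. It suffices to show that $f\omega_1\cdots\omega_k$ is exact in $\mathcal D$.

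Discard the empty $X_i$. For $c\in[k]$ write $\omega_c=\theta_{ci}+\eta_{ci}$, where $\theta_{ci}\in\Theta$ and $\eta_{ci}$ is a linear combination of the $x_v$ with $F_v\cap X_i=\emptyset$. By compactness, there are smooth functions $\phi_i$ on $\mathbb R^n$ such that their supports have multiplicity at most $k$, the support of $\phi_i$ misses every $F_v$ missed by $X_i$, and $\sum_i\phi_i=1$ on an open set $U\supseteq\bigcup_iX_i$. Then $\phi_i\eta_{ci}=0$ in $\mathcal D$. So $b_c=\sum_i\phi_i\,\xi(\theta_{ci})$ satisfies
\begin{equation}
\label{representative}
\omega_c-\delta b_c=\Bigl(1-\sum_i\phi_i\Bigr)\omega_c-\sum_i d\phi_i\,\xi(\theta_{ci}).
\end{equation}
Near a point of $U$ all but at most $k$ of the $\phi_i$ vanish, and their sum is constant. Therefore every product $d\phi_{i_1}\wedge\dots\wedge d\phi_{i_k}$ vanishes on $U$. It follows that all forms occurring in the product of the $k$ right hand sides of~\eqref{representative} vanish on $U$.

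The components of $B\setminus\bigcup_iX_i$ are disjoint and open in $B$. Hence only finitely many of them, say $Z_l$, meet the compact set $B\setminus U$, and the sets $Z_l\setminus U$ are compact. Choose smooth functions $\psi_l$ with disjoint supports such that $\psi_l=1$ near $Z_l\setminus U$ and $\psi_l=0$ near every $F_\sigma$ missed by $Z_l$. By assumption $f=\delta\zeta_l+\eta_l$ with $\zeta_l\in R\otimes\Lambda^1$ and $\eta_l\in I_{Z_l}$. Again $\psi_l\eta_l=0$ in $\mathcal D$, so $b_0=\sum_l\psi_l\zeta_l$ satisfies
$$
f-\delta b_0=\Bigl(1-\sum_l\psi_l\Bigr)f-\sum_l d\psi_l\,\zeta_l.
$$
The forms on the right vanish near $B\setminus U$. Consequently
$$
(f-\delta b_0)(\omega_1-\delta b_1)\cdots(\omega_k-\delta b_k)=0
$$
in $\mathcal D$. This product is cohomologous to $f\omega_1\cdots\omega_k$.
\end{proof}

It remains to choose $\Theta$ and count dimensions. Counts with vectors in general position go back, in this subject, to Kalai's proof of the fractional Helly theorem~\cite{kalai}.

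\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be the minimum of $e_j(Z)$ over the components; we may assume $M\ge1$. Add to our family the sets $F_\sigma$ for all $|\sigma|=j$, with new variables $y_\sigma$. Choose vectors $u_v\in V=\mathbb R^s$, any $s$ of which form a basis, and vectors $w_\sigma\in V'=\mathbb R^M$, any $M$ of which form a basis. Let $\Theta$ be the kernel of the linear map $x_v\mapsto u_v$, $y_\sigma\mapsto w_\sigma$ onto $V\oplus V'$. The polynomial ring modulo $\Theta$ is then the bigraded ring $\Sym V'\otimes\Sym V$.

Each $X_i$ is inessential for all linear forms in the $x_v$, and each component is inessential for all linear forms in the $y_\sigma$. By Lemma~\ref{vanishing}, the space $V'\otimes\Sym^kV$ lies in the image of the monomial ideal $I_B$. So it is spanned by the elements
\begin{equation}
\label{spanning}
w_\sigma\otimes u_{v_1}\cdots u_{v_k},\qquad F_\sigma\cap F_{v_1}\cap\dots\cap F_{v_k}=\emptyset.
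\end{equation}

We claim that those with $v_1,\ldots,v_k$ distinct and outside $\sigma$ suffice. Given an element~\eqref{spanning}, put $\tau=\{v_1,\ldots,v_k\}\setminus\sigma$ and $u_\tau=\prod_{v\in\tau}u_v$. Then $F_{\sigma\cup\tau}=\emptyset$ and the element lies in $w_\sigma\otimes u_\tau\Sym^{k-|\tau|}V$. If $|\tau|<k$, there are at least $m-j-k+1\ge s$ indices outside $\sigma\cup\tau$. Their vectors span $V$, so
$$
u_\tau\Sym^{k-|\tau|}V=\sum_{v\notin\sigma\cup\tau}u_{\tau\cup\{v\}}\Sym^{k-|\tau|-1}V.
$$
Iterating this proves the claim.

There are $\binom{j+k}{k}e_{j+k}(B)$ pairs of disjoint sets $\sigma,\tau$ with $|\sigma|=j$, $|\tau|=k$, and $F_{\sigma\cup\tau}=\emptyset$. The corresponding elements span a space of dimension $M\binom{s+k-1}{k}$, which gives~\eqref{main-ineq}.
\end{proof}

\section{Lebesgue type theorems for simple polytopes}

In this section $B=P$ is a simple $n$-polytope with facets $F_1,\ldots,F_m$. Their nerve $K$ is the boundary complex of the dual simplicial polytope. We write $(h_0,\ldots,h_n)$ for its $h$-vector and put $g_0=1$, $g_j=h_j-h_{j-1}$.

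Choose a generic basis $\theta_1,\ldots,\theta_m$ of linear forms and put
$$
A^{(t)}=R/(I_P+(\theta_1,\ldots,\theta_t)).
$$
Since $K$ is Cohen--Macaulay, $\dim A^{(n)}_j=h_j$, and these numbers are positive for $0\le j\le n$; see~\cite{stanley}. Any $m-t$ variables span the linear forms modulo $\theta_1,\ldots,\theta_t$. So a set meeting at most $t$ facets is inessential for every linear form when $\Theta=\langle\theta_1,\ldots,\theta_t\rangle$.

\begin{theorem}
\label{unified}
Let $1\le k\le q\le n\le t\le m$ and $h_q>(t-n)h_{q-1}$. Let $\{X_i\}$ be closed subsets of $P$ with multiplicity at most $k$, each meeting at most $t$ facets. Then some component of $P\setminus\bigcup_iX_i$ meets at least $\binom{t+1}{q-k}$ faces of codimension $q-k$.
\end{theorem}

\begin{remark}
For $t=q=n$ the condition on the $h$-vector always holds, and a component meets $\binom{n+1}{k+1}$ faces of dimension $k$. For the simplex this is~\cite[Theorem~2.1]{kar}, and for $k=n$ it is~\cite[Theorem~5.2]{kar}. The case $q=k$ shows that every covering of $P$ with multiplicity at most $k$ has a member meeting at least $n+h_k/h_{k-1}$ facets.
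\end{remark}

\begin{proof}
Put $j=q-k$. We have $\dim A^{(t)}_q\ge h_q-(t-n)h_{q-1}>0$. By Lemma~\ref{vanishing}, for some component $Z$ the ring $A'=R/(I_Z+(\theta_1,\ldots,\theta_t))$ is nonzero in degree $j$.

Suppose $|\sigma|=i<j$ and $x_\sigma A'_{j-i}\neq0$. Any $m-t$ variables span $A'_1$, so $x_\sigma x_vA'_{j-i-1}\neq0$ for at least $t+1$ indices $v$. At least $t+1-i$ of them lie outside $\sigma$. Starting from $\sigma=\emptyset$ we thus obtain $(t+1)t\cdots(t+2-j)$ ordered $j$-tuples of distinct variables with nonzero product in $A'$. Finally, $x_\sigma\neq0$ in $A'$ implies $F_\sigma\cap Z\neq\emptyset$.
\end{proof}

Call a closed covering of $P$ a \emph{$(k,t)$-covering} if it has multiplicity at most $k$ and each member meets at most $t$ facets. We now find how large the $g$-vector of a polytope with such a covering can be.

\begin{theorem}
\label{faces}
Let $1\le k\le n<t\le m$.
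\begin{enumerate}
\item[(a)] If $P$ has a $(k,t)$-covering, then for each $j\le n/2$ the number $g_j$ is at most the number of monomials of degree $j$ in $m-n-1$ variables whose total degree in the last $m-t$ variables is less than $k$.
\item[(b)] For all such $k,n,t,m$ with $k\ge2$, some simple $n$-polytope with $m$ facets has a $(k,t)$-covering and attains all these bounds simultaneously.
\item[(c)] For $k\le n/2$, the polytope $P$ has a $(k,n+1)$-covering if and only if $g_k=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $t=m$, part (a) is McMullen's upper bound theorem. For $k=j=2$ it says that $K$ has at most $(t-1)m-\binom t2$ edges, the familiar bound for graphs of tree-width less than $t$.
\end{remark}

The coverings in (b) and (c) come from the following lemma.

\begin{lemma}
\label{construction}
Let $T$ be a triangulation of a convex $r$-polytope $C$ in which all faces of codimension at least $k$ lie in $\partial C$. Suppose its vertex set $V(T)$ consists of all but $a$ of the vertices of $K$, and $\sigma\cap V(T)\in T$ for all $\sigma\in K$. Then $P$ has a $(k,a+r+1)$-covering.
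\end{lemma}

\begin{proof}
Let $W$ be the order complex of the poset of interior faces of $T$, so $\dim W\le k-1$. For $\tau\in T$, possibly empty, let $W_\tau$ be the subcomplex spanned by the interior faces containing $\tau$. It is a deformation retract of the union of the relative interiors of those faces. This union is contractible. Indeed, for $\tau=\emptyset$ it is the interior of $C$. Otherwise homotheties centered at a relative interior point of $\tau$ shrink it within itself into a convex subset, namely the intersection of the interior of $C$ with a small ball.

Hence, going through the faces of $P$ in order of increasing dimension, we can build a continuous map $f:P\to W$ with $f(F_\sigma)\subseteq W_{\sigma\cap V(T)}$ for all $\sigma\in K$. For a vertex $\rho$ of $W$ let $X_\rho$ be the set of $x$ for which the barycentric coordinate of $f(x)$ at $\rho$ is at least $1/k$. These closed sets cover $P$ with multiplicity at most $k$. If $X_\rho$ meets $F_v$ and $v\in V(T)$, then $v\in\rho$; and $|\rho|\le r+1$.
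\end{proof}

\begin{proof}[Proof of Theorem~\ref{faces}]
(a) By Lemma~\ref{vanishing} we have $A^{(t)}_k=0$. So $A^{(t)}$ is spanned by the monomials of degree less than $k$ in $\theta_{t+1},\ldots,\theta_m$. By the graded Nakayama lemma, these monomials generate $A^{(n+1)}$ as a module over $\mathbb R[\theta_{n+2},\ldots,\theta_t]$. Since $\dim A^{(n+1)}_j\ge h_j-h_{j-1}$, the bound follows.

(c) If there is a $(k,n+1)$-covering, then $g_k\le0$ by (a), while $g_k\ge0$ by Stanley's theorem~\cite{stanley}. Conversely, Murai and Nevo~\cite{mn} proved that a simplicial $n$-polytope with $g_k=0$, $1\le k\le n/2$, has a triangulation all of whose faces of dimension at most $n-k$ are faces of the polytope. Apply Lemma~\ref{construction} with $a=0$.

(b) We identify a polynomial $p$ of degree at most $n$ with the affine function on $\mathbb R^n$ that takes the value $p(x)$ at $\gamma(x)=(x,\ldots,x^n)$.

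First let $k>n/2$. The cyclic polytope with vertices $\gamma(1),\ldots,\gamma(m)$ has $g_j$ equal to the number of all monomials of degree $j$ in $m-n-1$ variables. Triangulate it by coning from the first vertex. A face $\{1\}\cup\tau$ of codimension at least $k$ has $2|\tau|+1\le n$, and the polynomial $(x-1)\prod_{i\in\tau}(x-i)^2$ shows that it lies in the boundary. So Lemma~\ref{construction} gives a $(k,n+1)$-covering of the dual polytope.

Now let $2\le k\le n/2$. Put $a=t-2k+1$ and $b=m-a\ge2k-1$. For small $\epsilon>0$ let $Q\subset\mathbb R^n$ be the convex hull of the points
$$
\gamma(u),\ u\in[a],\qquad \lambda_i=\bigl(\epsilon i,\ldots,(\epsilon i)^{2k-2},0,\ldots,0\bigr),\ i\in[b].
$$
The value of $p$ at $\lambda_i$ is $\bar p(\epsilon i)$, where the bar denotes truncation to degree at most $2k-2$. If $p$ vanishes at all these points, it has $a+2k-1=t>n$ roots counted with multiplicity. Thus $\dim Q=n$. The $\lambda_i$ span a cyclic polytope $C$ of dimension $2k-2$. We need two kinds of faces of $Q$; below $J\subseteq[a]$ and $w(x)=\prod_{u\in J}(1-x/u)^2$.

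(i) If $|J|\le n/2-k$, the polynomial $x^{2k-1}w(x)$ shows that $C$ and $\gamma(J)$ span a face containing no other of our points. The same holds for all subsets of $J$. So $C$ is a face, and the face in question is an iterated pyramid over $C$.

(ii) If $\tau\subseteq[b]$, $l=|\tau|\le k-1$, and $|J|+l\le n/2$, then $\gamma(J)$ and $\{\lambda_i\}_{i\in\tau}$ span a face containing no other of our points. To see this, put
$$
r_0(y)=\prod_{i\in\tau}(y-i)^2,\qquad p(x)=\epsilon^{2l}\,w(x)\,(r_0+\rho)(x/\epsilon),
$$
with an unknown polynomial $\rho$ of degree less than $l$. Then $\epsilon^{-2l}\bar p(\epsilon y)$ is the truncation of $w(\epsilon y)(r_0+\rho)(y)$. Its vanishing on $\tau$ is a square linear system for $\rho$, which at $\epsilon=0$ becomes the nonsingular system $\rho|_\tau=0$. So there is a solution with $\rho\to0$ as $\epsilon\to0$. For this solution $p$ vanishes at the required points, while
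$$
\epsilon^{-2l}\bar p(\epsilon i)\to r_0(i)>0\quad(i\notin\tau),\qquad p(u)\to w(u)u^{2l}>0\quad(u\notin J).
$$
This proves (ii) for small $\epsilon$. Applying it to subsets, we see that these faces are simplices and that all $m$ points are vertices of $Q$.

Pulling the vertices of $Q$ one after another~\cite[Section~5.2]{grun} yields a simplicial polytope whose boundary complex $K$ is a triangulation of $\partial Q$ without new vertices. Let $P$ be its dual, and let $T$ be the triangulation induced on the face $C$. Then $K$ is contained in the join $L$ of $T$ with the full simplex on $[a]$. By (ii), any set of at most $k-1$ vertices of $C$ spans a proper face of $C$. So Lemma~\ref{construction}, with $r=2k-2$, gives a $(k,t)$-covering of $P$.

Every face $J\cup\tau$ of $L$ with at most $n/2$ vertices belongs to $K$: use (i) if $|\tau|\ge k$ and (ii) otherwise. Hence the Hilbert series of the face rings of $K$ and $L$ agree in degrees at most $n/2$. The latter series is $h_T(z)/(1-z)^t$, where $h_T$ is the $h$-polynomial of $T$. Thus $g_j$ is the coefficient of $z^j$ in $h_T(z)/(1-z)^{t-n-1}$ for $j\le n/2$.

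The $h$-vector $(h_0(T),\ldots,h_{2k-1}(T))$ of the ball $T$, read backwards, is the $h$-vector of its set of interior faces~\cite[Section~II.7]{stanley}. These faces have at least $k$ vertices, so $\deg h_T<k$. Also, $T$ contains all sets of fewer than $k$ of its vertices, so
$$
h_T(z)\equiv(1-z)^{2k-1-b}=(1-z)^{-(m-t)}\pmod{z^k}.
$$
Therefore $g_j$ is exactly the number of monomials in (a).
\end{proof}

For $k>n/2$ the bounds in (a) do not depend on $t$. The next theorem improves $n+1$ in this range too, using the Helly number of the facets.

\begin{theorem}
\label{flag}
Let $1\le k\le n$ and $\ell\ge1$. Suppose that every family of facets of $P$ with no common point contains at most $\ell+1$ facets with no common point. Then every closed covering of $P$ with multiplicity at most $k$ has a member meeting at least
$$
n+\left\lceil\frac{n-k+1}{\ell}\right\rceil
$$
facets. This bound is attained for all $n$, $k$, and $\ell$.
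\end{theorem}

\begin{proof}
Let $S_i\subseteq[m]$ index the facets met by $X_i$, and put $t=\max_i|S_i|$. Take a partition of unity $\{\phi_i\}$ on $P$ whose supports have multiplicity at most $k$, with $\supp\phi_i\cap F_v=\emptyset$ for $v\notin S_i$. For $S\subseteq[m]$ let $P_S$ be the convex polytope of points of $P$ at distance at least $\epsilon$ from the hyperplanes of all $F_v$ with $v\notin S$. Put $P'_S=P_S\cap\partial P$. For small $\epsilon>0$ all $P_S$ are nonempty, $\supp\phi_i\subseteq P_{S_i}$, and the covering of $P'_S$ by the convex sets $F_v\cap P_S$, $v\in S$, has the induced subcomplex $K[S]$ as its nerve. So, with real coefficients,
$$
H_p(P_S,P'_S)\cong\widetilde H_{p-1}(K[S]).
$$

Let $W$ be the simplicial complex whose simplices are the chains of at most $k$ distinct subsets of $[m]$, each of size at most $t$. Write $S(c)$ for the smallest set in a chain $c$. The partition of unity maps $P$ to the nerve of the supports. The barycentric subdivision of this nerve maps simplicially to $W$, the barycenter of a simplex $J$ going to $\bigcap_{i\in J}S_i$. Let $f:P\to W$ be the composition, and put
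$$
E=\bigcup_c c\times P_{S(c)},\qquad E'=\bigcup_c c\times P'_{S(c)},
$$
where $c$ runs over the closed simplices of $W$. Since $P_S\cap P_{S'}=P_{S\cap S'}$, the map $x\mapsto(f(x),x)$ is a section of the projection $(E,E')\to(P,\partial P)$. Hence $H_n(E,E')\neq0$.

Filter $(E,E')$ by the skeleta of $W$. The fiber of $E$ over an interior point of $c$ is $P_{S(c)}$, so the $n$-th relative homology of the $j$-th step is $\bigoplus_{\dim c=j}H_{n-j}(P_{S(c)},P'_{S(c)})$. One of these groups is nonzero. We obtain $j\le k-1$ and a set $S=S(c)$ with
\begin{equation}
\label{chain}
\widetilde H_{n-j-1}(K[S])\neq0,\qquad t\ge|S|+j,
\end{equation}
where the inequality holds because the chain $c$ is strict.

Put $r=|S|-(n-j)$. By Hochster's formula, the homology group in~\eqref{chain} has the same dimension as the part of $\Tor_r^R(R/I_P,\mathbb R)$ in multidegree $S$. The ideal $I_P$ is generated by monomials of degree at most $\ell+1$, so the Taylor resolution gives $|S|\le(\ell+1)r$; see~\cite{ms} for both facts. Thus $\ell r\ge n-j\ge n-k+1$, and $t\ge n+r$ by~\eqref{chain}.

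For sharpness let $P=P_1\times[0,1]^{k-1}$, where $P_1$ is a product of $r=\lceil(n-k+1)/\ell\rceil$ simplices of dimensions between $1$ and $\ell$, with total dimension $n-k+1$. Pull back a fine covering of $[0,1]^{k-1}$ with multiplicity $k$. Each member meets at most $(n-k+1+r)+(k-1)=n+r$ facets.
\end{proof}

\begin{remark}
Every simple polytope satisfies the hypothesis with $\ell=n$, which gives $n+1$ again. For flag polytopes, that is $\ell=1$, we get $2n-k+1$, and this is the exact value for the cube. In the cube, the set $S$ in~\eqref{chain} must consist of $n-j$ pairs of opposite facets, as in Matdinov's theorem~\cite{matd}, which guarantees $2(n-k+1)$ facets.
\end{remark}

\section{Further results and problems}
\label{further}

We now prove the conjecture of Holmsen and Hubard~\cite[Problem~7]{hh}. They asked for some positive fraction of the sets, depending only on $\alpha$ and $d$.

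\begin{theorem}[The overlap fractional Helly theorem]
\label{fractional}
Let $F_1,\ldots,F_m$, $m>d$, be convex sets in $\mathbb R^n$, and let $f:\mathbb R^n\to W$ be a continuous map to a metric space of covering dimension at most $d$. If no fiber of $f$ meets more than $t$ of the sets, where $d\le t\le m$, then at most
$$
\binom{m}{d+1}-\binom{m-t+d}{d+1}
$$
of their $(d+1)$-tuples have a common point. In particular, if at least $\alpha\binom m{d+1}$ of the $(d+1)$-tuples have a common point, then some fiber meets at least $\bigl(1-(1-\alpha)^{1/(d+1)}\bigr)m$ of the sets.
\end{theorem}

\begin{proof}
Choose a point in every nonempty intersection $F_\sigma$, and replace $F_v$ by the convex hull of the points chosen for all $\sigma\ni v$. This shrinks the sets and preserves the nerve. So we may assume that they are compact and lie in a ball $B$.

Every point of the compact space $f(B)$ has a neighborhood meeting at most $t$ of the compact sets $f(F_v)$. Refine these neighborhoods to a finite closed covering of $f(B)$ with multiplicity at most $d+1$, and pull it back to $B$. For $t<m$, Remark~\ref{cover-case} with $k=d+1$ and $s=m-t$ gives the first claim; for $t=m$ it is trivial.

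For the second claim assume $\alpha>0$, and let $t$ be the largest number of sets met by a fiber. Then $t>d$ and $1-\alpha\ge\binom{m-t+d}{d+1}\big/\binom m{d+1}\ge(1-t/m)^{d+1}$.
\end{proof}

For the identity map of $\mathbb R^d$ this is the bound of Eckhoff~\cite{eck} and Kalai~\cite{kalai}. It is attained by $m-t+d$ hyperplanes in general position together with $t-d$ copies of $\mathbb R^d$, so the theorem is optimal. There is also a colorful version.

\begin{theorem}
\label{colorful}
Let $f$ be as above, and let $\mathcal F_1,\ldots,\mathcal F_{d+1}$ be families of convex sets in $\mathbb R^n$. Suppose that, for every $c$, each fiber of $f$ misses at least $s_c\ge1$ members of $\mathcal F_c$. Then at least $s_1\cdots s_{d+1}$ tuples in $\mathcal F_1\times\dots\times\mathcal F_{d+1}$ have no common point.
\end{theorem}

\begin{proof}
As before, pass to compact sets and a covering of a ball with multiplicity at most $d+1$ whose members miss at least $s_c$ sets of each $\mathcal F_c$. Send the variables of $\mathcal F_c$ to vectors in general position in $V_c=\mathbb R^{s_c}$, and let $\Theta$ be the kernel of the resulting map to $\bigoplus_cV_c$. By Lemma~\ref{vanishing}, the space $V_1\otimes\dots\otimes V_{d+1}$ is spanned by the images of the monomials of the tuples with no common point.
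\end{proof}

The case $s_1=\dots=s_{d+1}=1$ is the main theorem of~\cite{hh}. For the identity map of $\mathbb R^d$ we recover the optimal constant in the colorful fractional Helly theorem of Bulavka, Goodarzi, and Tancer~\cite{bgt}. McGinnis~\cite{mcg} recently extended their theorem to $d$-Leray complexes, also by working with multigraded face rings. In our setting neither the nerve of the sets nor the nerve of their images need be $d$-Leray.

We leave two questions open. Holmsen and Hubard also ask~\cite[Problem~6]{hh} for an overlap $(p,q)$ theorem: if among any $p$ of the sets $F_v$ some $d+1$ have a common point, can all the sets be met by a number of fibers bounded in terms of $p$ and $d$? Repeated use of Theorem~\ref{fractional} gives $O_{p,d}(\log m)$ fibers, and we have not been able to remove the dependence on $m$. The other question is to describe the simple polytopes with a $(k,n+1)$-covering for $n/2<k<n$, where Theorem~\ref{faces}(c) does not apply.

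\end{document}
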